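\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Gabor frame operator: a short proof of invertibility]{A short proof that the Gabor frame operator\\ is invertible on the Wiener amalgam space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Krishtal and Okoudjou deduced from a non-commutative Wiener lemma that if the window of a Gabor frame lies in the amalgam space $W(L^\infty,\ell^1_\nu)$, then so does the canonical dual window. We give a self-contained proof, for all lattice parameters and all admissible weights, by showing that the Neumann series for the inverse of the frame operator converges on this space. No form of Wiener's lemma is used.
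\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Write $T_yf(x)=f(x-y)$ and $M_\omega f(x)=e^{2\pi i\omega\cdot x}f(x)$. A window $g\in L^2(\R^d)$ and parameters $\alpha,\beta>0$ determine the Gabor system $\cG(g,\alpha,\beta)$, whose elements are $g_{m,n}=M_{\beta m}T_{\alpha n}g$, $m,n\in\Z^d$. The system is a \emph{frame}, with bounds $0<A\le B<\infty$, when
\[
A\nm{f}_{2}^2\le\sum_{m,n\in\Z^d}|\ip{f}{g_{m,n}}|^2\le B\nm{f}_{2}^2,\qquad f\in L^2(\R^d).
\]
Its \emph{frame operator} $S_gf=\sum_{m,n}\ip{f}{g_{m,n}}g_{m,n}$ then satisfies $AI\le S_g\le BI$. Hence, on $L^2$,
\begin{equation}\label{neumann}
S_g^{-1}=\frac1B\sum_{n=0}^\infty R^n,\qquad\text{where}\quad R=I-\frac1BS_g,\quad \nm{R}\le1-\frac AB.
\end{equation}
The \emph{canonical dual window} $\tilde g=S_g^{-1}g$ supplies the coefficients in the expansion $f=\sum_{m,n}\ip{f}{\tilde g_{m,n}}g_{m,n}$. See \cite{Gr} for background.

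To use this expansion outside $L^2$, one needs $\tilde g$ to inherit the decay of $g$. Janssen \cite{Jan} showed that it does for the Schwartz class, and Gr\"ochenig and Leinert \cite{GL} for the Feichtinger algebra. The space considered here imposes decay but no smoothness. Fix $s>0$ and an admissible weight $\nu$ on $\Z^d$ (Definition~\ref{adm}), and let $Q_s=[0,s)^d$. The \emph{Wiener amalgam space} $W=W(L^\infty,\ell^1_\nu)$ is the Banach space defined by the norm
\[
\nm{f}_W=\sum_{n\in\Z^d}\nu(n)\,\nm{f\chi_{sn+Q_s}}_\infty .
\]
It embeds continuously in $L^2$ and in $L^\infty$. One often takes $s=\alpha$, but we allow any $s$. After partial results of Walnut \cite{Wal}, Krishtal and Okoudjou \cite[Theorem 3.1]{KO} proved that $g\in W$ implies $\tilde g\in W$.

Their proof writes $S_g$ as a summable series of weighted shifts and applies Baskakov's non-commutative Wiener lemma \cite{Bas}. That lemma carries the difficulty, and it rests on the ideal-theoretic work of Bochner and Phillips \cite{BP}. The later multi-window proof in \cite{BCKOR} relies in the same way on an almost periodic Wiener lemma \cite{BK}. Lemmas of this type can also be reached through commutator estimates \cite{Sjo}, or through the symmetry of certain Banach $*$-algebras, followed by a separate argument for the weight \cite{FGL,Jau}. Direct estimates are known under stronger hypotheses, such as polynomial decay \cite{Jaf} or a radially decreasing summable majorant \cite{Sun}. Bickel and Lindner \cite{BL} use the Neumann series for band matrices. In the arXiv version of their Theorem~3.1 they pass to summable diagonals by continuity of inversion in the smaller algebra, but this step presupposes that the inverse belongs to that algebra.

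We show that the series \eqref{neumann} itself converges in operator norm on $W$. We split $R$ into one band operator and a small tail of single weighted shifts, and multiply out $R^n$. Every product that arises is a band operator of width $O(n)$, since a single shift moves a band without widening it. For a band operator, the norm on $W$ is controlled by the norm on $L^2$. Adding these bounds proves the theorem, weight included, with no ideals, spectral theory or Fourier series of operators. It also gives an explicit bound for $\nm{\tilde g}_W$.

The ingredients have precedents. Truncation followed by a geometric series is the plan of Newman's proof of the scalar $1/f$ theorem \cite{New}. Expanding a power of a finitely supported element plus a small remainder, and counting the support of each term, is in substance Hulanicki's method for spectral radii in group algebras \cite{Hul}. The lemmas of Section~\ref{pre} are standard. Our contribution is the observation that this counting applies directly to the frame operator on $W$ and replaces the non-commutative Wiener lemma.

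Section~\ref{pre} proves the facts we need about weights, band operators and Walnut's representation. Section~\ref{mai} contains the theorem and a corollary on powers of $S_g$.

\section{Preliminaries}\label{pre}

For $k\in\Z^d$ we put $|k|=\max_i|k_i|$. The norm of an operator $V$ on $L^2$ is written $\nm{V}$, and its norm on $W$ is written $\nm{V}_{\cB(W)}$. If a series of operators converges in both norms, its two sums agree on $W$, because $W$ embeds continuously in $L^2$.

\subsection{Weights and band operators.}

We use the same class of weights as \cite{KO}.

\begin{definition}\label{adm}
A function $\nu:\Z^d\to[1,\infty)$ is an \emph{admissible weight} if, for all $m,n\in\Z^d$,
\[
\nu(-n)=\nu(n),\qquad \nu(m+n)\le\nu(m)\nu(n),\qquad \lim_{j\to\infty}\nu(jn)^{1/j}=1.
\]
\end{definition}

The frame operator involves translations by $\beta^{-1}\Z^d$, so we transfer $\nu$ to that lattice. Let $E=\{0,1\}^d$ and $c=\sum_{e\in E}\nu(e)$. For $k\in\Z^d$ let $k'$ be the coordinatewise integer part of $k/(s\beta)$. Set
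\[
w(0)=1,\qquad w(k)=c\,\nu(k')\quad(k\ne0),\qquad \Omega(r)=\sum_{|k|\le r}w(k).
\]

\begin{lemma}\label{weight}
For all $k,l\in\Z^d$ we have
\[
1\le w(k+l)\le w(k)w(l)\qquad\text{and}\qquad \nm{T_{k/\beta}}_{\cB(W)}\le w(k).
\]
Moreover, $\Omega(r)^{1/r}\to1$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The first claim is trivial if $k$, $l$ or $k+l$ is zero, and otherwise follows from $(k+l)'\in k'+l'+E$. The second is trivial for $k=0$, and otherwise follows from
\begin{equation}\label{cubes}
k/\beta+sn+Q_s\subset\bigcup_{e\in E}\bigl(s(n+k'+e)+Q_s\bigr)
\end{equation}
and $\sum_{e\in E}\nu(n+k'+e)\le c\,\nu(k')\nu(n)$. Finally, submultiplicativity and the limit condition along the coordinate axes give $\nu(n)=O(e^{\varepsilon|n|})$ for every $\varepsilon>0$. The same then holds for $w$, and the sum $\Omega(r)\ge1$ has at most $(2r+1)^d$ terms.
\end{proof}

We call $V$ a \emph{band operator with center $m\in\Z^d$ and radius $r$} if
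\[
V=\sum_{|k-m|\le r}v_kT_{k/\beta}
\]
for some functions $v_k\in L^\infty(\R^d)$, any of which may vanish. Since $(uT_x)(vT_y)=(u\cdot T_xv)\,T_{x+y}$, a product of band operators is a band operator: \emph{the centers add and the radii add}.

\begin{lemma}\label{band}
A band operator $V$ with center $m$ and radius $r$ satisfies
\[
\nm{V}_{\cB(W)}\le\Omega(r)\,w(m)\,\nm{V}.
\]
\end{lemma}

\begin{proof}
Let $D$ be a measurable subset of a translate of $Q_{1/\beta}$. The translates of $D$ by $\beta^{-1}\Z^d$ are disjoint, so $VT_{-k/\beta}\chi_D$ equals $v_k$ on $D$. Thus $\nm{v_k\chi_D}_2\le\nm{V}\,\nm{\chi_D}_2$ for every such $D$, which gives $\nm{v_k}_\infty\le\nm{V}$. By Lemma~\ref{weight},
\[
\nm{V}_{\cB(W)}\le\sum_{|k-m|\le r}\nm{v_k}_\infty w(k)\le\nm{V}\sum_{|l|\le r}w(m)w(l).\qedhere
\]
\end{proof}

\subsection{The Walnut representation.}

For $a>0$, the \emph{bracket product} of $f,h\in L^2$ is the periodic function $[f,h]_a=\sum_{j\in\Z^d}T_{aj}(f\bar h)$. The next lemma is due to Walnut \cite{Wal}; see \cite{GHO} for the weighted form. We include the usual proof.

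\begin{lemma}\label{walnut}
Let $\cG(g,\alpha,\beta)$ be a frame with $g\in W$, and put $G_k=[g,T_{k/\beta}g]_\alpha$. Then
\[
\sum_{k\in\Z^d}w(k)\nm{G_k}_\infty<\infty\qquad\text{and}\qquad S_g=\beta^{-d}\sum_{k\in\Z^d}G_kT_{k/\beta}.
\]
\end{lemma}

\begin{proof}
Let $p_n=|g|\chi_{sn+Q_s}$. The bracket $[p_n,T_{k/\beta}p_m]_\alpha$ is bounded by $(1+s/\alpha)^d\nm{p_n}_\infty\nm{p_m}_\infty$, and by \eqref{cubes} it vanishes unless $k'\in n-m-E$. For given $m,n$ this leaves at most $(1+2s\beta)^d$ values of $k$, each with $w(k)\le c^2\nu(n)\nu(m)$. Summing over $k,m,n$, we get
\begin{equation}\label{abs}
\sum_{k}w(k)\,\bigl\|[\,|g|,T_{k/\beta}|g|\,]_\alpha\bigr\|_\infty\le c^2(1+s/\alpha)^d(1+2s\beta)^d\,\nm{g}_W^2,
\end{equation}
which implies the first assertion.

Now let $f,h$ be bounded with compact support, and put $u=T_{\alpha n}g$. The bounded periodic function $[f,u]_{1/\beta}$ has Fourier coefficients $\beta^d\ip{f}{g_{m,n}}$, $m\in\Z^d$, and likewise for $h$. By Parseval's identity,
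\begin{align*}
\beta^{d}\sum_m\ip{f}{g_{m,n}}\ip{g_{m,n}}{h}
&=\int_{Q_{1/\beta}}[f,u]_{1/\beta}\,\overline{[h,u]_{1/\beta}}\\
&=\sum_k\int_{\R^d}u\,\overline{T_{k/\beta}u}\;(T_{k/\beta}f)\,\bar h .
\end{align*}
Sum over $n$, using \eqref{abs} to interchange sums and integral. The result is $\beta^d\ip{S_gf}{h}=\sum_k\ip{G_kT_{k/\beta}f}{h}$, and the second assertion follows by density.
\end{proof}

\section{Main results}\label{mai}

\begin{theorem}[Krishtal and Okoudjou]\label{main}
Let $\nu$ be an admissible weight and $\alpha,\beta>0$. If $g\in W=W(L^\infty,\ell^1_\nu)$ and $\cG(g,\alpha,\beta)$ is a frame for $L^2(\R^d)$, then $S_g$ and $S_g^{-1}$ are bounded on $W$. In particular, $\tilde g=S_g^{-1}g\in W$.
\end{theorem}

\begin{proof}
By Lemma~\ref{walnut}, the operator $R$ in \eqref{neumann} has the form $\sum_ka_kT_{k/\beta}$ with $\sum_kw(k)\nm{a_k}_\infty<\infty$. This series converges absolutely in operator norm on $L^2$ and, by Lemma~\ref{weight}, on $W$. So $R$ and $S_g$ are bounded on $W$. Choose an integer $N\ge1$ with
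\begin{equation}\label{tail}
\tau:=\sum_{|k|>N}w(k)\nm{a_k}_\infty\le\frac{A}{4B}.
\end{equation}
Regroup the series as $R=\sum_{k\in J}R_k$, where $J=\{0\}\cup\{k:|k|>N\}$ and
\[
R_0=\sum_{|k|\le N}a_kT_{k/\beta},\qquad R_k=a_kT_{k/\beta}\quad(|k|>N).
\]
Since $w(0)=1$ and $\nm{R_0}\le\nm{R}+\tau$, we have
\[
\sum_{k\in J}w(k)\nm{R_k}\le\nm{R}+2\tau\le q:=1-\frac{A}{2B}<1 .
\]

Each $R_k$ is a band operator with center $k$ and radius $N$. Therefore $R_{k_1}\cdots R_{k_n}$ is a band operator with center $k_1+\dots+k_n$ and radius $nN$. Lemma~\ref{band} and the submultiplicativity of $w$ give
\begin{equation}\label{key}
\begin{split}
\nm{R^n}_{\cB(W)}&\le\sum_{k_1,\dots,k_n\in J}\nm{R_{k_1}\cdots R_{k_n}}_{\cB(W)}\\
&\le\Omega(nN)\sum_{k_1,\dots,k_n\in J}\ \prod_{i=1}^nw(k_i)\nm{R_{k_i}}\ \le\ \Omega(nN)\,q^n .
\end{split}
\end{equation}
By Lemma~\ref{weight}, $\Omega(nN)^{1/n}\to1$. The root test now shows that the series \eqref{neumann} converges absolutely in operator norm on $W$. Hence $S_g^{-1}$ is bounded on $W$.
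\end{proof}

\begin{remark}
Lemma~\ref{band} is applied once to each whole product, and this is why no rate of decay is needed in \eqref{tail}. If it were applied separately to each run of factors $R_0$, every tail factor would cost a further constant depending on $N$, and $\tau$ need not be small enough to absorb that constant.
\end{remark}

\begin{remark}
The proof is quantitative. For any $N$ satisfying \eqref{tail}, that is, $\sum_{|k|>N}w(k)\nm{G_k}_\infty\le\beta^dA/4$, it gives
\[
\nm{\tilde g}_W\le\frac{\nm{g}_W}{B}\sum_{n=0}^\infty\Omega(nN)\Bigl(1-\frac{A}{2B}\Bigr)^n .
\]
\end{remark}

Two further known results can be read off from \eqref{key}. The canonical tight window $S_g^{-1/2}g$ lies in $W$ \cite[Corollary 3.3]{KO}, and $\tilde g$ is continuous when $g$ is \cite{BCKOR}.

\begin{cor}\label{powers}
Under the hypotheses of Theorem~\ref{main}, $S_g^{\,t}g\in W$ for every $t\in\R$. If $g$ is continuous, then so is $S_g^{\,t}g$.
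\end{cor}

\begin{proof}
In $L^2$ we have $S_g^{\,t}g=B^t\sum_{n\ge0}\binom tn(-R)^ng$. The binomial coefficients grow at most polynomially in $n$, so by \eqref{key} the series converges in $W$, and hence in $L^\infty$. If $g\in W$ is continuous, the series defining $G_k$ converges locally uniformly, so every $a_k$ is continuous. Then $R$ preserves bounded continuous functions, and $S_g^{\,t}g$ is a uniform limit of such functions.
\end{proof}

\end{document}
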